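\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\CC}{\mathsf C}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2.}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Long-range percolation on Bienaym\'e trees:\\ the regular tree is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Bienaym\'e tree with mean offspring $m$, we join each vertex to its $r$-th ancestor, for every $r\geq1$, by a non-oriented edge which is open with probability $pJ_r$.
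We prove that, for every integer $m\geq2$ and every kernel $J$ with at least two non-zero terms, of finite or infinite range, the $m$-ary tree has a strictly larger critical parameter than any other Bienaym\'e tree with mean $m$.
We also prove that $p_c$ strictly decreases along the convex order when the smaller law is supported in $[0,m^2/4]$.
Results of this kind were known for the grandparent graph, where they follow from an explicit equation for $p_c$. Our proof needs no such equation.
Finally, for every kernel and every offspring law with finite mean, we characterise percolation through a one-dimensional model and show that there is no infinite cluster at $p_c$.
\end{abstract}

\section{Introduction}

\subsection{Model and questions}

Consider a Bienaym\'e tree $T$ in which the number of children of each vertex is distributed as $X$, with $m:=\E[X]\in(1,\infty)$. A \emph{kernel} is a sequence $J=(J_r)_{r\geq1}$ of non-negative numbers such that
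\[
\max_rJ_r=1\qquad\text{and}\qquad\sum_{r\geq1}m^rJ_r<\infty .
\]
The first condition is a normalisation, and the second one says that expected degrees are finite. Given $p\in[0,1)$, we put $p_r:=pJ_r$. Each vertex is joined to its $r$-th ancestor, if it has one, by a non-oriented edge, which is open with probability $p_r$ independently of the other edges. We say that there is \emph{percolation} if the open cluster of the root is infinite with positive probability, the tree and the edges both being random. The infimum of the parameters $p$ for which this happens is denoted by $p_c(X)$.

If $J_r$ is the only non-zero term, the cluster of the root is a Bienaym\'e tree and $p_c(X)=m^{-r}$, see \cite{Lyo90}. We call a kernel \emph{multirange} if it has at least two non-zero terms. Open paths can then go down into a subtree and come back up, and $p_c(X)$ is no longer determined by $m$.

M\'enard and S\'enizergues \cite{MS26} asked which offspring laws are extremal at fixed mean, and treated the grandparent kernel $J=(1,1,0,0,\dots)$. They obtained an equation for $p_c(X)$ from an exploration which is specific to this kernel, and deduced from it that the least variable law is the hardest to percolate on, provided that $m\geq1.569$. We address the general question: \emph{does randomness in the offspring lower the critical parameter for every multirange kernel?}

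We write $X\prec_{\mathrm{cx}}Y$ when $X$ and $Y$ have different laws and $\E[f(X)]\leq\E[f(Y)]$ for all convex $f$. Among integer-valued variables with mean $m$, the minimum for this order is the variable $X^{(m)}$ with values in $\{\lfloor m\rfloor,\lceil m\rceil\}$.

\subsection{Main results: randomness in the offspring lowers \texorpdfstring{$p_c$}{pc}}

For an integer $m$, let $p_c(m)$ be the critical parameter of the $m$-ary tree.

\begin{theorem}\label{thm:regular}
Let $m\geq2$ be an integer and let $J$ be a multirange kernel. Every non-constant offspring variable $Y$ with mean $m$ satisfies
\[
p_c(Y)<p_c(m).
\]
\end{theorem}

No further assumption is made on the range of $J$, on the relative sizes of its terms, or on the moments of $Y$. The next result compares two random trees.

\begin{theorem}\label{thm:convex}
Let $J$ be a multirange kernel and let $X\prec_{\mathrm{cx}}Y$ have mean $m$. If $X\leq m^2/4$ almost surely, then $p_c(Y)<p_c(X)$.
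\end{theorem}

\begin{corollary}\label{cor:extremal}
Let $m$ be an integer at least $2$, or a real number at least $\sqrt{20}\approx4.47$, and let $J$ be a multirange kernel. Among offspring laws with mean $m$, the infimum of $p_c$ is $0$, and its maximum is attained only by the law of $X^{(m)}$. Moreover,
\[
1-\frac{\lceil m\rceil}{2m^2}\ \leq\ p_c(X^{(m)})\sum_{r\geq1}m^rJ_r\ \leq\ 1+\frac1{3m^2}.
\]
\end{corollary}

The counter-examples of \cite{MS26} show that some lower bound on $m$ is necessary in the corollary, and that some bound on $X$ is necessary in Theorem~\ref{thm:convex}. We do not claim that $m^2/4$ is optimal: for the grandparent kernel, a support of order $m^4$ is allowed in \cite{MS26}. Our estimates leave open the non-integer means below $\sqrt{20}$.

\subsection{What determines \texorpdfstring{$p_c$}{pc}?}

In Section~\ref{sec:notation} we define a number $\lambda_X(p)$, the exponential decay rate of connection probabilities along the spine of the size-biased tree.

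\begin{theorem}\label{thm:criterion}
Let $X$ be any offspring variable with mean $m\in(1,\infty)$ and let $J$ be any kernel. There is percolation at $p$ if and only if $m\lambda_X(p)>1$. In particular, there is no percolation at $p_c(X)$.
\end{theorem}

When $J$ has finite range, $\lambda_X(p)$ is the spectral radius of a finite matrix (Proposition~\ref{prop:matrix}). The equation of \cite{MS26} is the case of a $3\times3$ matrix.

\subsection{Related models and earlier results}

The closest work is \cite{MS26}. The oriented version of our model on regular trees is the subject of \cite{dLRV19,dLSV23,CGR25}. The absence of critical percolation is derived in \cite{dLRV19} from a finite-size criterion, and our proof of Theorem~\ref{thm:criterion} follows the same scheme. For non-oriented percolation, this absence is known on transitive nonunimodular graphs \cite{Tim06,Hut20}, and is proved in the preprint \cite{OAI26} for all quasi-transitive graphs with $p_c<1$. These results do not apply to random trees. \v Spakulov\'a \cite{Spa09} computed $p_c$ for transitive tree-like graphs by recording the partitions induced on finite cutsets, and Proposition~\ref{prop:matrix} adapts her idea.

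We use the size-biased tree of \cite{LPP95}, Harris' inequality and the BK inequality \cite{BK85}. Cutting a path at its first exceptional piece, as we do in Section~\ref{sec:loss}, is in the spirit of \cite{AN84}. Comparing mixtures of binomial laws through their mass at $0$ is also a known device, see \cite{MSH03}. The main new ingredient is the exchange of children for side trees in Section~\ref{sec:exchange}.

\subsection{Organisation of the paper}

Section~\ref{sec:spine} introduces the spine and proves Theorem~\ref{thm:criterion}. Section~\ref{sec:weights} contains path counts that are uniform in the kernel. Section~\ref{sec:exchange} replaces the tree of $Y$ by a tree which differs from that of $X$ by a gain on the spine and a loss off the spine. In Section~\ref{sec:comparison} we show that the gain exceeds the loss, and prove the remaining results.

\section{The spine and the critical parameter}\label{sec:spine}

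\subsection{Notation}\label{sec:notation}

All paths are self-avoiding, and the \emph{interior} of a path is the set of its vertices other than the endpoints. A vertex counts among its own descendants unless we say \emph{strict}. A path can leave the set of descendants of a vertex $v$ only by stepping to a strict ancestor of $v$. Consequently, every finite connected set has a \emph{top}, which is an ancestor of all its other vertices.

Let $\nu$ and $\zeta$ be random variables in $\Z_+$. The \emph{spine model} $(\nu,\zeta)$ is our percolation on the following tree. Its spine is $\Z$, the parent of $n$ being $n+1$. Each spine vertex has an independent number of further children, distributed as $\nu$. These are the roots of independent Bienaym\'e trees with offspring $\zeta$, called \emph{side trees}. The \emph{site} $n$ consists of the vertex $n$, its side trees, and all the edges from these vertices to their ancestors. The sites are i.i.d.\ up to translation. Once children are numbered, connection events are increasing functions of independent variables (numbers of children and states of edges), so that Harris' inequality applies to them.

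Let $u_n$ be the probability that $0$ is connected to $n$ by edges of the sites $0,\dots,n-1$. Since $u_{n+k}\geq u_nu_k$, we may set
\[
\lambda:=\sup_{n\geq1}u_n^{1/n}=\limsup_{n\to\infty}u_n^{1/n}.
\]
Let $X^*$ be the size-biased variable, $\P(X^*=j)=j\P(X=j)/m$. We define $\lambda_X(p)$ as the value of $\lambda$ for the model $(X^*-1,X)$. We shall often use the following two facts, for $p>0$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Fix $I\geq0$, and let $v_n$ be the probability that $0$ is connected to $n$ by edges of the sites $-I,\dots,n-1$. Then $\limsup v_n^{1/n}\leq\lambda$. Indeed, $u_{n+Ir}\geq p_r^Iv_n$ for every $r$, by Harris' inequality.
\item\label{F2} Let $(f_n)_{n\geq1}$ be non-negative. If its renewal sequence satisfies $\limsup_n\big(\sum_jf^{*j}(n)\big)^{1/n}\leq1/m$, then $\sum_nm^nf_n\leq1$. Indeed, $\sum_j(\sum_nx^nf_n)^j$ is finite for $0<x<m$.
\end{enumerate}

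The strict ancestors of the root of a subtree are its \emph{terminals}, labelled $0,1,2,\dots$ starting from the parent. The subtree \emph{links} the pair $\{i,j\}$ if these terminals are joined by an open path whose interior is non-empty and lies in the subtree. Its \emph{link set} is the set of such pairs, and it is \emph{useful} if this set is non-empty. Side trees affect the connections between spine vertices only through their link sets.

Link sets satisfy a recursion. Say that the root reaches the terminal $i$ if the edge between them is open, or if the subtree of some child links $\{0,i+1\}$. Then $\{i,j\}$ is linked if and only if the root reaches both $i$ and $j$, or the subtree of some child links $\{i+1,j+1\}$. In particular:
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} The link set of a subtree is an increasing function of the edges from its root to the terminals and of the union of the link sets of the subtrees of the children.
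\end{enumerate}

\subsection{A criterion for percolation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $p>0$. Let $b_n$ be the expected number of vertices of generation $n$ of $T$ which are connected to the root within the generations $0,\dots,n$. By the size-biasing formula \cite{LPP95}, $m^{-n}b_n$ is the probability, in the model $(X^*-1,X)$, that $0$ is connected to $n$ through descendants of $n$ lying at most $n$ generations below $n$. In particular, $b_n\leq m^nu_n$.

\step{1}{the case $m\lambda_X(p)>1$}
Choose $k$ with $m^ku_k>1$. Let $u_{k,d}$ be defined as $u_k$, with the side trees cut $d$ generations below the spine, and fix $d$ such that $m^ku_{k,d}>1$. Let $p_r>0$ and $n=dr+jk$. We connect $0$ to $dr$ by $d$ edges of range $r$, and then cross $j$ blocks of $k$ sites with the cut side trees. This gives $b_n\geq p_r^d\,(m^ku_{k,d})^j$, so that $b_n>1$ for some $n$. The cluster of the root then contains a supercritical branching process living on the generations that are multiples of $n$.

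\step{2}{exits when $m\lambda_X(p)\leq1$}
Fix $n\geq1$. Let $K_n$ be the cluster of the root within the generations $0,\dots,n-1$. An \emph{exit} is a vertex of generation at least $n$ with an open edge to $K_n$. It is \emph{first} if none of its strict ancestors is an exit. Let $c_h$ be the expected number of first exits in generation $h$.

The subtrees of the first exits, with their internal edges, are independent copies of the whole model, so we can repeat the construction in each of them, and so on. The vertices obtained are distinct, and those of generation $h$ are connected to the root within the generations $0,\dots,h$. Hence $\sum_jc^{*j}(h)\leq b_h\leq1$, and \ref{F2} applied to $f_h=m^{-h}c_h$ gives $\sum_hc_h\leq1$.

\step{3}{extinction}
Let $\mathcal F_n$ be generated by $T$ and by the edges within the generations $0,\dots,n-1$. Given $\mathcal F_n$, the vertices $w$ are exits independently, with some probabilities $q_w$. Put $\pi:=\prod_r(1-p_r)^r>0$. Along a line of descent, at most $r$ edges of range $r$ join a generation $<n$ to a generation $\geq n$. Therefore $q_w\leq1-\pi$, and $w$ is a first exit with conditional probability at least $\pi q_w$. By Step~2, $\E[\sum_wq_w]\leq1/\pi$ for every $n$. If there is no exit, the cluster of the root is $K_n$, so that
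\[
\P(\text{the cluster of the root is finite}\mid\mathcal F_n)\geq\prod_w(1-q_w)\geq\exp\Big(-\frac1\pi\sum_wq_w\Big).
\]
By Fatou's lemma, the right-hand side almost surely has a positive $\limsup$ as $n\to\infty$. By L\'evy's $0$--$1$ law, the cluster is almost surely finite.

Finally, each $u_n$ is lower semicontinuous in $p$, as an increasing limit of probabilities involving finitely many edges. The set of $p$ for which there is percolation is therefore open, and does not contain $p_c(X)$.
\end{proof}

\subsection{Kernels of finite range}

\begin{proposition}\label{prop:matrix}
If $J_r=0$ for all $r>k$, then $\lambda_X(p)$ is the spectral radius of a matrix $P$ indexed by partitions of $k$ points with one marked block. If moreover $X$ is bounded, and the numbers $J_r$ and $\P(X=j)$ are rational, then $p_c(X)$ is algebraic.
\end{proposition}

\begin{proof}
The open edges of the sites $0,\dots,n-1$ induce a partition of $\{n,\dots,n+k-1\}$. Mark the block connected to $0$, and kill the process if there is none. After translation, this is a Markov chain. Let $P$ be its transition matrix on the accessible states. The probability of being alive at time $n$ lies between $u_n$ and $u_n+\dots+u_{n+k-1}$, which proves the first claim.

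By \ref{F3}, the law of the link set of a side tree is the smallest fixed point, for the stochastic order, of a monotone map on a finite-dimensional simplex. Under the additional assumptions, this map and the entries of $P$ are polynomials in $p$ and in the law of the link set, with rational coefficients. By the Tarski--Seidenberg theorem, $\{p:m\lambda_X(p)>1\}$ is semialgebraic over $\mathbb Q$, so its infimum is algebraic.
\end{proof}

\begin{remark}
For the grandparent kernel, let $f$ be the probability that a side tree is not useful, and let $v=\E[Xf^{X-1}]$. The site $n$ joins $n$ to $n+1$ with probability $1-(1-p)v/m$ and, independently, to $n+2$ with probability $p$. The chain has three states, and $\det(\mathrm{Id}-mP)=0$ becomes
$(1-p)^2\,v\,\big(1-mp+p^2(m-1)v\big)=m-1$, which is the equation found in \cite{MS26}.
\end{remark}

\section{Estimates that are uniform in the kernel}\label{sec:weights}

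From now on $m\geq2$. We put $\alpha_r:=m^rp_r$ and $\alpha:=\sum_r\alpha_r$.

\begin{lemma}\label{lem:alpha}
If $m\lambda\leq1$ in some spine model, then $\alpha<1.072$ and $\alpha\leq1+\frac1{3m^2}$.
\end{lemma}

\begin{proof}
Starting from $0$, repeatedly follow the longest open edge to an ancestor. This edge has range $r$ with probability $f_r=p_r\prod_{k>r}(1-p_k)$, and \ref{F2} gives $\sum_rm^rf_r\leq1$. Hence $\prod_{k>r}(1-p_k)=1-\sum_{k>r}f_k\geq\frac34$, and $\alpha\leq\frac43$. Since $p_r-f_r\leq p_r\sum_{k>r}p_k$, we also have
\[
\alpha-1\leq\sum_{r<k}m^{-k}\alpha_r\alpha_k\leq\frac1{2m^2}\Big(\alpha_1\alpha_2+\sum_{r<k}\alpha_r\alpha_k\Big)\leq\frac{\alpha^2}{4m^2}\leq\frac{\alpha^2}{16}.
\]
Together with $\alpha\leq\frac43$, this forces $\alpha\leq8-4\sqrt3<1.072$. The second bound follows from the same display.
\end{proof}

\subsection{Weights of paths}

Fix an integer $N$ with $m\leq N\leq m^2/2$, and put $t:=N/m^2\leq\frac12$. We work in the $N$-ary tree. The \emph{weight} of a path is the probability that all its edges are open. If the interior of a path consists of descendants of $v$, its \emph{size} below $v$ is the number of strict descendants of $v$ whose subtree meets this interior. We define:
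\begin{itemize}
\item $x_r$, the total weight of the paths from a vertex $v$ to its $r$-th ancestor whose interior, possibly empty, consists of strict descendants of $v$;
\item $e(i,j)$, for $i\neq j$, the total weight of the paths from the terminal $i$ to the terminal $j$ of the subtree of $v$, whose interior is non-empty and lies in this subtree;
\item $x'_r$ and $e'(i,j)$, the same sums with each weight multiplied by the size below $v$.
\end{itemize}
Put $\xi_r:=m^rx_r$, $\xi'_r:=m^rx'_r$, and
\[
M:=\sum_r\xi_r,\qquad\sigma:=\sum_{i<j}e(i,j),\qquad\eta:=\sum_{i\neq j}m^je(i,j),\qquad W:=\sum_{i\neq j}m^{j-i}e'(i,j).
\]

\begin{lemma}\label{lem:weights}
Assume that $\alpha\leq1.0725$. Then:
\begin{enumerate}[label=(\alph*)]
\item $M\leq\frac43$, and $M\leq1$ if $\alpha\leq1-\frac t2$;
\item $(N-1)\sigma\leq\frac{8t}{9m}$, and $(N-1)\sigma\leq\frac19$ if $N=m$;
\item $\eta\leq\frac1N\big(1+\frac1m\big)\min\big(\frac{46}{135},\frac{8t}9\big)$;
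\item $W\leq\frac35$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: two quadratic inequalities.}
Every non-negative summable sequence $(y_l)_{l\geq1}$ satisfies
\begin{equation}\label{eq:quadratic}
\sum_{l<k}2^{-l}y_ly_k\leq0.1465\Big(\sum_ly_l\Big)^2,\qquad\sum_{l<k}l2^{-l}y_ly_k\leq\frac{23}{120}\Big(\sum_ly_l\Big)^2.
\end{equation}
Indeed, let $R_l=\sum_{k\geq l}y_k$. If positive numbers $b_l,q_l$ satisfy $b_l^2\leq4q_l(b_l-q_{l+1})$, then
$b_l(R_l-R_{l+1})R_{l+1}\leq q_lR_l^2-q_{l+1}R_{l+1}^2$. Summing over $l$ gives $\sum_{l<k}b_ly_ly_k\leq q_1R_1^2$. For the first inequality, take $b_l=2^{-l}$ and $q_l=0.1465\cdot2^{1-l}$. For the second one, take
\[
b=\big(\tfrac12,\tfrac12,\tfrac38,\tfrac14,\tfrac14,\dots\big),\qquad q=\big(\tfrac{23}{120},\tfrac4{23},\tfrac9{64},\tfrac18,\tfrac18,\dots\big).
\]

\step{2}{the sums $x_r$ and $x_r'$}
Take a path counted by $x_r$ which is not a single edge, and cut it at the top of its interior. If this top is $l$ generations below $v$, there are $N^l$ choices for it, and the two pieces are counted by $x_l$ and $x_{l+r}$. The size of the path is at most $l$ plus the sizes of the pieces. Therefore
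\[
\xi_r\leq\alpha_r+\sum_{l\geq1}t^l\xi_l\xi_{l+r},\qquad
\xi'_r\leq\sum_{l\geq1}t^l\big(l\xi_l\xi_{l+r}+\xi'_l\xi_{l+r}+\xi_l\xi'_{l+r}\big).
\]
These inequalities remain true if the left-hand sides are restricted to paths with at most $n+1$ edges and the right-hand sides to paths with at most $n$ edges. We sum over $r$ and argue by induction on $n$. Since $1.0725+0.1465\cdot\frac{16}9<\frac43$, we get $M\leq\frac43$. Using instead $\sum_{l<k}t^l\xi_l\xi_k\leq tM^2/2$, we get the second part of (a). By \eqref{eq:quadratic} and the bound $lt^l\leq t$,
\[
\sum_{l<k}\xi_l\xi_k\leq\frac89,\qquad Q:=\sum_{l<k}lt^l\xi_l\xi_k\leq\min\Big(\frac{46}{135},\frac{8t}9\Big).
\]
Since $tM\leq\frac23$, the same induction gives $\sum_r\xi'_r\leq3Q\leq\frac{46}{45}$.

\step{3}{the sums $e$ and $e'$}
We cut in the same way a path from the terminal $i$ to the terminal $i+r$. If the top of its interior is $l$ generations below the terminal $i$, it is $l-i-1$ generations below the root of the subtree. Hence
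\begin{align*}
m^re(i,i+r)&\leq N^{-i-1}\sum_{l>i}t^l\xi_l\xi_{l+r},\\
m^re'(i,i+r)&\leq N^{-i-1}\sum_{l>i}t^l\big((l-i-1)\xi_l\xi_{l+r}+\xi'_l\xi_{l+r}+\xi_l\xi'_{l+r}\big).
\end{align*}
The first line gives $(N-1)\sigma\leq\frac1m\sum_{l<k}t^l(1-N^{-l})\xi_l\xi_k$. This proves (b), since $t^l(1-N^{-l})$ is at most $t$, and is at most $\frac14$ when $N=m$. As $m\leq N$, it also gives $\eta\leq(1+\frac1m)Q/N$, which is (c). Finally,
\[
t^l\sum_{i<l}N^{-i-1}(l-i-1)\leq2^{-l}(l-2+2^{1-l})\leq\frac5{32},\qquad
t^l\sum_{i<l}N^{-i-1}\leq2^{-l}(1-2^{-l})\leq\frac14 .
\]
Since $m^r+m^{-r}\leq\frac54m^r$, we obtain
$W\leq\frac54\big(\frac5{32}\cdot\frac89+\frac14\cdot\frac43\cdot\frac{46}{45}\big)=\frac{259}{432}<\frac35$.
\end{proof}

\subsection{Climbing the spine}

In a spine model, let $D$ be the largest spine vertex connected to $0$, and let $D^+$ be the same quantity when only the sites $n\geq0$ are used. The event $\{D^+=l\}$ depends only on the sites $0,\dots,l$. We pass from tails to expectations with the identity
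\begin{equation}\label{eq:tails}
m^{V\wedge L}=\Big(1-\frac1m\Big)\sum_{k\leq L}m^k\mathbf 1_{\{V\geq k\}},\qquad V,L\in\Z .
\end{equation}
For $y\leq l<y'$, let $c_l(y,y')$ be the total weight, in the model $(N-1,N)$, of the paths from $y$ to $y'$ whose interior consists of descendants of $l$. For $y>l$, put $c_l(y,y'):=\mathbf 1_{\{y'=y\}}$.

\begin{lemma}\label{lem:climb}
Assume that $\alpha\leq1.0725$. Then
\begin{equation}\label{eq:climb}
\sum_{y'>l}m^{y'}c_l(y,y')\leq m^y\,(4/3)^{(l+1-y)_+}.
\end{equation}
In every spine model $(\nu,\zeta)$ with $\nu\leq N-1$ and $\zeta\leq N$, the variable $D$ is almost surely finite, and
\begin{equation}\label{eq:half}
(1-\eta)\,\E[m^{D\wedge L}]\leq\E[m^{D^+\wedge L}]\qquad\text{for all }L\geq0.
\end{equation}
If $\alpha\leq1-\frac t2$, such a model satisfies $m\lambda\leq1$.
\end{lemma}

\begin{proof}
Cut a path counted by $c_l(y,y')$ each time it visits a spine vertex larger than all the previous ones. There are at most $l+1-y$ pieces, and a piece from $k$ to $k+r$ is counted by $x_r$. As $M\leq\frac43$, this proves \eqref{eq:climb}. It follows that $\P(D>l)\leq(\frac4{3m})^{l+1}$. The same decomposition gives $m^nu_n\leq\sum_j\xi^{*j}(n)$, which is at most $1$ if $M\leq1$.

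Now take an open path from $0$ to a spine vertex at least $k\geq1$, and suppose that it visits the subtree of $-1$. Its last excursion in this subtree joins two terminals $i\neq j$, and what follows uses only the sites $n\geq0$. By independence of the sites,
\[
\P(D\geq k)\leq\P(D^+\geq k)+\sum_{i\neq j}e(i,j)\,\P(j+D\geq k).
\]
We conclude with \eqref{eq:tails} and the bound $m^{(j+D)\wedge L}\leq m^jm^{D\wedge L}$, valid for $j\geq0$.
\end{proof}

\section{Exchanging children for side trees}\label{sec:exchange}

\paragraph{Outline of the proof of Theorems~\ref{thm:regular} and~\ref{thm:convex}.}
Replacing $X$ by $Y$ has two opposite effects, which correspond to the two terms compared in \cite{MS26}. Size-biasing puts more side trees on the spine, but a side tree may be less likely to be useful. Only the number of \emph{useful} children of a vertex matters, and this allows us to bound both effects by stochastic domination. We delete a proportion $\delta$ of the children in the side trees of $X$, and receive extra side trees in exchange.

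Let $Z$ be the expectation of $m^{D^+}$ after the deletion. If $Y$ does not percolate, the extra trees force $\delta Z$ to be small. If $\delta Z$ is small, putting the deleted children back does not create percolation. Neither $\delta$ nor $Z$ has to be computed.

\subsection{A lemma on binomial mixtures}

We write $\succeq$ for stochastic domination.

\begin{lemma}\label{lem:exchange}
Let $j\geq1$ be an integer and let $Y$ be a $\Z_+$-valued variable with mean $j$. Let $s\in(0,1/j)$ and $z=1-s$. There are random integers $\zeta\in[0,j]$ and $\varepsilon\geq0$ such that
\[
\Bin(Y,s)\succeq\Bin(\zeta,s),\qquad\Bin(Y^*-1,s)\succeq\Bin(j-1+\varepsilon,s),
\]
and
\[
\E[1-z^{\varepsilon/2}]\geq\frac{1-js}{1-s}\Big(1-\frac{\E[\zeta]}j\Big).
\]
The law of $\zeta$ is continuous in $s$, and $\E[\zeta]<j$ unless $Y$ is constant.
\end{lemma}

\begin{proof}
The law of $Y$ is a countable mixture of the point mass at $j$ and of two-point laws with mean $j$, and the statement is preserved by such mixtures. For the point mass, take $\zeta=j$ and $\varepsilon=0$. We may thus assume that $Y=j+n$ with probability $\frac k{n+k}$ and $Y=j-k$ otherwise, where $n\geq1$ and $1\leq k\leq j$. Put $w=s/z$ and $\Gamma=\E[z^{Y-j}]-1>0$.

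\step{1}{definition of $\zeta$ and $\varepsilon$}
Let $\zeta$ have the unique law on two consecutive integers of $[0,j]$ such that $\E[z^\zeta]=\E[z^Y]$. This law is continuous in $s$, and $\delta:=1-\E[\zeta]/j$ is positive. Since $z^{-i}\geq1+iw$ for integers $i\geq0$, we have $\Gamma\geq wj\delta$. Define $\theta$ by
\begin{equation}\label{eq:theta}
\theta(1-z^n)=\E[1-z^{Y^*-j}]=\frac{k(1-z^n)-(j-k)\Gamma}j .
\end{equation}
Then $\theta\leq k/j\leq\P(Y^*=j+n)$, and Step~2 shows that $\theta\geq0$. We let $\varepsilon=n$ with probability $\theta$, and $\varepsilon=0$ otherwise.

\step{2}{the inequality}
Put $h=-\log z$, $a=(1-z^n)/n$ and $b=(z^{-k}-1)/k$, so that $\Gamma=\frac{nk}{n+k}(b-a)$. We have the elementary bounds
\[
\frac ah\geq z^{n/2},\qquad\frac hb\geq1-\frac{hk}2,\qquad\frac{hn}2z^{n/2}\leq1-z^{n/2}.
\]
They give $1-\frac ab\leq(1+\frac kn)(1-z^{n/2})$, that is, $\Gamma\leq bk(1-z^{n/2})$. Moreover $w/b\geq z^{k-1}\geq1-(k-1)w$. Dividing \eqref{eq:theta} by $1+z^{n/2}$, we obtain
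\[
\theta(1-z^{n/2})\geq\frac{k(1-z^{n/2})-(j-k)\Gamma}j\geq\frac\Gamma{jw}\Big(\frac wb-(j-k)w\Big)\geq\delta\,\big(1-(j-1)w\big).
\]
This is the claim, because $1-(j-1)w=\frac{1-js}{1-s}>0$.

\step{3}{the dominations}
Fix $d\geq0$ and let $F(i)=\P(\Bin(i,s)>d)$. We have
$F(i+1)-F(i)=\binom idw^d(z^i-z^{i+1})$, and $\binom id$ is non-decreasing in $i$. Hence, for every integer $q\geq0$,
\[
R_q(i):=F(i)-F(q)-\binom qdw^d(z^q-z^i)
\]
is non-negative on $\Z_+$ and vanishes at $q$ and $q+1$. If $\zeta\in\{q,q+1\}$, then $\E[F(Y)]-\E[F(\zeta)]=\E[R_q(Y)]\geq0$. By \eqref{eq:theta}, $z^{Y^*-1}$ and $z^{j-1+\varepsilon}$ have the same mean, so that
\[
\E[F(Y^*-1)]-\E[F(j-1+\varepsilon)]=\E[R_{j-1}(Y^*-1)]-\theta R_{j-1}(j-1+n).
\]
This is non-negative since $\theta\leq\P(Y^*=j+n)$.
\end{proof}

\subsection{The intermediate model}\label{sec:intermediate}

Until the end of Section~\ref{sec:loss}, the kernel is multirange, $X\prec_{\mathrm{cx}}Y$ have mean $m$, and we are in one of the following cases.
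\begin{itemize}
\item \emph{Regular case:} $X=m=N$, where $m\geq2$ is an integer.
\item \emph{Bounded case:} $X\leq N:=\lfloor m^2/4\rfloor$. This implies $N\geq m\geq4$ and $t\leq\frac14$.
\end{itemize}
We take $p=p_c(Y)$ and assume that $p>0$. By Theorem~\ref{thm:criterion}, $m\lambda_Y(p)\leq1$, so that $\alpha<1.072$ by Lemma~\ref{lem:alpha}. Lemma~\ref{lem:weights} gives the following bounds, at $p$ and at slightly larger parameters:
\begin{equation}\label{eq:constants}
\begin{aligned}
(m-1)\sigma&\leq\tfrac19,&\qquad\eta&\leq\tfrac{23}{90}&\qquad&\text{in the regular case,}\\
N\sigma&\leq\tfrac2{27},&\eta&\leq\tfrac5{72}&&\text{in the bounded case.}
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:domination}
There are a number $s\in(0,\sigma]$ and couplings $(X,\zeta)$ and $(X^*,\varepsilon)$ of random integers, with $0\leq\zeta\leq X$ and $\varepsilon\geq0$, such that the following holds. Put
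\[
z:=1-s,\qquad\kappa:=\frac{1-Ns}{1-s},\qquad\delta:=1-\frac{\E[\zeta]}m .
\]
\begin{enumerate}[label=(\alph*)]
\item A side tree with offspring $\zeta$ is useful with probability $s$.
\item We have $\E[1-z^{\varepsilon/2}]\geq\kappa\delta>0$.
\item The spine model $\CC:=(X^*-1+\varepsilon,\zeta)$ satisfies $m\lambda\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Strassen's theorem \cite{Str65}, $X$ and $Y$ can be coupled so that $\E[Y\mid X]=X$. Let $s\in(0,\sigma]$, so that $Ns<1$. For $j\geq1$ in the support of $X$, apply Lemma~\ref{lem:exchange} to the law of $Y$ given $X=j$. This defines the law of $\zeta$ given $X=j$ and that of $\varepsilon$ given $X^*=j$. On $\{X=0\}$ we have $Y=0$, and we put $\zeta=0$. Averaging over $j$ gives (b), and
\begin{equation}\label{eq:binomials}
\Bin(Y,s)\succeq\Bin(\zeta,s),\qquad\Bin(Y^*-1,s)\succeq\Bin(X^*-1+\varepsilon,s).
\end{equation}
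By thinning, \eqref{eq:binomials} remains true, for the same $\zeta$ and $\varepsilon$, with any smaller success probability.

Let $\Phi(s)$ be the probability that a tree with offspring $\zeta$ is useful. If $r\neq r'$ are in the support of $J$, then $p_rp_{r'}\leq\Phi(s)\leq\sigma$. The function $\Phi$ is continuous. Indeed, this is clear for the tree cut at depth $d$, and the error made by cutting is at most the contribution to $\sigma$ of the paths going below depth $d$, which tends to $0$. Hence $\Phi$ has a fixed point in $[p_rp_{r'},\sigma]$. We take it as $s$, which gives (a).

We claim that, for trees cut at depth $d$, the link set with offspring $Y$ stochastically contains the link set with offspring $\zeta$. For $d=0$ they have the same law. Assume the claim for $d$, and let $s_d\leq s$ be the probability that the second set is non-empty. The union of $Y$ independent copies of the first set dominates the union of $Y$ copies of the second set. The latter is a union of $\Bin(Y,s_d)$ copies conditioned to be non-empty, so by \eqref{eq:binomials} it dominates the union of $\zeta$ unconditioned copies. By \ref{F3}, the claim holds for $d+1$.

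The same argument, with the second part of \eqref{eq:binomials}, compares the unions of the link sets at a spine vertex. Letting $d\to\infty$, we find that $u_n$ is at least as large in $(Y^*-1,Y)$ as in $\CC$. This proves (c).
\end{proof}

We call \emph{extra} the last $\varepsilon$ side trees at each site of $\CC$. Removing them leaves the model $\A:=(X^*-1,\zeta)$. We put
\[
Z:=\E_\A[m^{D^+}].
\]

\section{The gain exceeds the loss}\label{sec:comparison}

\subsection{Controlling the gain}

\begin{lemma}\label{lem:gain}
In the regular case, $m\delta Z\leq\frac1{0.82}$. In the bounded case, $\delta Z\leq1$. In particular, $Z<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a distance.}
Let $\ell(i,j)$ be the probability that a tree with offspring $\zeta$ links $\{i,j\}$, and let $\ell_r=\sum_i\ell(i,i+r)$. Since $\sum_r\ell_r\geq s$ and $\sum_r(m-1)m^{-r}=1$, there is $r\geq1$ such that
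\[
\ell_r\geq(m-1)m^{-r}s\geq m^{1-r}\sqrt z\cdot\frac h2,\qquad\text{where }h=-\log z .
\]
Here we used $s\geq h\sqrt z$. Let $g$ be the probability that some extra tree links the spine vertices $0$ and $r$. Decreasing functions of $\varepsilon$ are positively correlated, so that
\[
g=1-\prod_{i\geq0}\E\big[(1-\ell(i,i+r))^\varepsilon\big]\geq1-\E[e^{-\varepsilon\ell_r}].
\]
The function $x\mapsto1-\E[e^{-\varepsilon x}]$ is increasing and concave, vanishes at $0$, and is at least $\kappa\delta$ at $h/2$. Hence
\begin{equation}\label{eq:g}
m^rg\geq m\kappa\sqrt z\,\delta .
\end{equation}
Let $G_k$ be the event that $k$ and $k+r$ are linked by an extra tree of one of the sites $k-I,\dots,k$. Its probability $g_I$ increases to $g$ as $I\to\infty$. By Harris' inequality, any $j$ of these events occur together with probability at least $g_I^j$.

\step{2}{the regular case}
Here $X^*$ is constant, so the extra trees are independent of $\A$. Let $k_0=0$, and let $k_{i+1}-r$ be the largest spine vertex connected to $k_i$ in $\A$ using the sites $n\geq k_i$. The increments of $(k_i)$ are independent copies of $D^++r$. If $k_j=n$ and the events $G_{k_1-r},\dots,G_{k_j-r}$ occur, then $0$ is connected to $n$ in $\CC$ by the sites $-I,\dots,n-1$. The probability of this connection is thus at least $\sum_jg_I^j\,\P(k_j=n)$.

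By \ref{F1}, \ref{F2} and Proposition~\ref{prop:domination}(c), we have $m^rg_IZ\leq1$. Letting $I\to\infty$ and using \eqref{eq:g}, we get $m\delta Z\leq1/(\kappa\sqrt z)$. By \eqref{eq:constants}, $z\geq\frac89$ and $\kappa=1-(m-1)s/z\geq\frac78$, so that $\kappa\sqrt z>0.82$.

\step{3}{the bounded case}
The extra trees may now depend on $\A$, so we only use those of the site $D^+$. We first check that they are useful often enough at the terminal $0$. The events $G_0,G_r,G_{2r},\dots$ and \ref{F1} show that $m^rg\leq1$. By \eqref{eq:constants}, $\kappa\geq1-Ns\geq\frac{25}{27}$ and $\sqrt z\geq0.99$. Hence \eqref{eq:g} gives $m\delta\leq1.1$, and $\E[\zeta]\geq2.9$. Let $q_i\leq s$ be the probability that a tree with offspring $\zeta$ links the terminal $i$ to a larger one. Considering the children of its root, we get
\[
q_i\geq1-\E[(1-q_{i+1})^\zeta]\geq\E[\zeta](1-Ns)\,q_{i+1}\geq2q_{i+1}.
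\]
Since $\sum_iq_i\geq s$, it follows that $q_0\geq s/2$.

Let $E_l$ be the event that $l$ is the largest spine vertex connected to $0$ in $\A$ by the sites $0,\dots,l-1$, and that $l$ has no open edge to an ancestor. It contains $\{D^+=l\}$. Let $H_l$ be the event that the site $l$ has no useful side tree in $\A$, and has an extra tree linking $l$ to a larger spine vertex. It is independent of $E_l$. Conditioning on the pair $(X^*,\varepsilon)$ of this site, we get
\[
\P(H_l)\geq(1-Ns)\,\E[1-(1-s/2)^\varepsilon]\geq\frac{1-Ns}2\,\E[1-z^\varepsilon]\geq\frac{(1-Ns)\kappa\delta}2\geq\frac\delta4 .
\]
On $E_l\cap H_l$ we have $D^+=l$ in $\A$, so these events are disjoint. Let $f_n$ be the probability that, for some $l<n$, the event $E_l\cap H_l$ occurs and $n$ is the largest vertex linked to $l$ by an extra tree of the site $l$. These events are disjoint as $n$ varies, and each depends only on the sites $0,\dots,n-1$. Therefore $u_n\geq\sum_jf^{*j}(n)$ in $\CC$, and \ref{F2} gives
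\[
1\geq\sum_nm^nf_n\geq\sum_lm^{l+1}\P(E_l)\P(H_l)\geq\frac m4\,\delta Z\geq\delta Z.\qedhere
\]
\end{proof}

\subsection{Controlling the loss}\label{sec:loss}

Let $\B$ be the spine model $(X^*-1,X)$ at a parameter $p'>p$. The model $\A$ stays at the parameter $p$.

\begin{lemma}\label{lem:loss}
If $p'$ is close enough to $p$, then $\E_\B[m^{D^+}]<\infty$.
\end{lemma}

\begin{proof}
The weights of Section~\ref{sec:weights} are now taken at $p'$, chosen so that $\alpha\leq1.0725$. Every $o(1)$ refers to $p'\downarrow p$ and is uniform in $L$. We put
\[
Z_L:=\E_\B[m^{D\wedge L}],\qquad Z_L^+:=\E_\B[m^{D^+\wedge L}].
\]
Let $\tau(x)$ be the probability that $0$ is connected to $x$ in $\A$ using the sites $n\geq0$. Since $\tau(x)\leq\P_\A(D^+\geq x)$,
\begin{equation}\label{eq:chi}
\sum_{x\geq0}m^x\tau(x)\leq\frac m{m-1}Z .
\end{equation}

\step{1}{defective arcs}
We realise $\A\subset\B$ inside the tree of the model $(N-1,N)$. The two models have the same number of side trees at each site. Each vertex $v$ off the spine carries an independent copy $(X_v,\zeta_v)$ of $(X,\zeta)$. It keeps its first $X_v$ children in $\B$ and its first $\zeta_v$ children in $\A$. Its children with index in $(\zeta_v,X_v]$ are called \emph{deleted}. The edges are coupled monotonically in the usual way.

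An \emph{arc} is an oriented path between two spine vertices with no spine vertex in its interior. It is a single edge or has its interior in one side tree, so its edges belong to one site. An arc is \emph{defective} if it is open in $\B$ but not in $\A$, an absent edge counting as closed. Let $\Delta(i,j)$ be the expected number of defective arcs of the site $0$ from $i$ to $j$.

A defective arc either has an edge which opens between $p$ and $p'$, or visits the subtree of a deleted child. Arcs of the first kind contribute $o(1)$ to $\sum m^j\Delta(i,j)$, by dominated convergence, since $\alpha$ and $\eta$ are finite. For the second kind, note that the total weight of the arcs from $i$ to $j$ visiting the subtree of a given child of $v$ is the same for the $N$ children of $v$. The expected number of deleted ones is $\delta m\leq\delta N$. The contribution of these arcs to $\Delta(i,j)$ is therefore at most $(N-1)\,\delta\,e'(i,j)$.

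In the regular case, Lemma~\ref{lem:weights}(d) gives
\begin{equation}\label{eq:defect regular}
\sum_{i\neq j}m^{j-i}\Delta(i,j)\leq\tfrac35(m-1)\delta+o(1).
\end{equation}
In the bounded case, observe that a path of size $k$ in the $N$-ary tree has $2^k\geq k$ lifts to the $2N$-ary tree, all of the same weight. Hence $e'(i,j)$ is at most the value of $e(i,j)$ for the $2N$-ary tree. Since $2N\leq m^2/2$, Lemma~\ref{lem:weights}(c) applies to that tree, and gives
\begin{equation}\label{eq:defect bounded}
\sum_{i\neq j}m^j\Delta(i,j)\leq N\delta\cdot\frac1{2N}\cdot\frac54\cdot\frac49+o(1)=\frac5{18}\delta+o(1).
\end{equation}

In the next two steps we work on the event that $D^+\geq k$ in $\B$ and $D^+<k$ in $\A$. We fix a path which is open in $\B$, uses only the sites $n\geq0$, and goes from $0$ to a spine vertex at least $k$. It is a concatenation of arcs.

\step{2}{the regular case}
Let $\gamma$ be the first defective arc of the path, going from $x$ to $y$. The part before $\gamma$ is open in $\A$, the part after it is open in $\B$, and the three parts have disjoint edges. Condition on all the $\zeta_v$, and encode the states of an edge at $p$ and $p'$ by two independent bits. The tree of $\B$ is deterministic, so the BK inequality bounds the conditional probability of this situation, for a given $\gamma$, by
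\[
\P(0\text{ is connected to }x\text{ in }\A\text{ using sites }n\geq0\mid(\zeta_v))\cdot\P(\gamma\text{ is defective}\mid(\zeta_v))\cdot\P_\B(y+D\geq k).
\]
The first factor is increasing in $(\zeta_v)$ and the second one is decreasing. By Harris' inequality,
\[
\P_\B(D^+\geq k)\leq\P_\A(D^+\geq k)+\sum_{n\geq0}\sum_{i\neq j}\tau(n+i)\,\Delta(i,j)\,\P_\B(n+j+D\geq k).
\]
We sum over $k$ with \eqref{eq:tails}, and use \eqref{eq:chi} and \eqref{eq:defect regular}. This gives $Z_L^+\leq Z+(\frac35m\delta Z+o(1))Z_L$. By \eqref{eq:half}, \eqref{eq:constants} and Lemma~\ref{lem:gain},
\begin{equation}\label{eq:contraction regular}
Z_L^+\leq Z+\Big(\frac35\cdot\frac1{0.82}\cdot\frac{90}{67}+o(1)\Big)Z_L^+\leq Z+(0.99+o(1))\,Z_L^+ .
\end{equation}

\step{3}{the bounded case}
The tree of $\B$ is now random, and the beginning and the end of the path are correlated through it. We separate them at the top of a cluster.

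Let $K$ be the cluster of $0$ in $\A$ using the sites $n\geq0$, side vertices included. The edge by which the path leaves $K$ for the last time belongs to a defective arc $\gamma$. Let $n$ be the site of $\gamma$ and let $y\geq n$ be its end. Since $\gamma$ meets $K$, the set $K$ contains a spine vertex at least $n$. Let $K^{(n)}\subset K$ be the cluster obtained when the edges of the site $n$ are removed, and let $l$ be its top. A path from $0$ uses only sites smaller than $n$ until it first reaches a spine vertex at least $n$. Hence $n\leq l<k$. The part of our path after $y$ avoids the vertices of $K^{(n)}$ and the edges of $\gamma$.

Now fix $\gamma$ and $l$. The cluster $K^{(n)}$ is independent of the event that $\gamma$ is defective, and its top is $l$ with probability at most $\tau(l)$. On these events, condition on $K^{(n)}$, on the edges of $\gamma$, and on the numbers of children in the sites up to $l$. The edges that are neither in $\gamma$ nor incident to $K^{(n)}$ keep their law, and so do the sites above $l$.

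We bound the conditional probability that the part after $y$ exists. Keep its portion up to the first spine vertex $y'>l$, its last subsequent excursion among the descendants of $l$ if there is one, and the final portion, which uses only sites above $l$. These portions have disjoint edges. Counting the first two in the $N$-ary tree, we obtain the bound
\[
\sum_{y'>l}c_l(y,y')\Big(\P_\B(y'+D\geq k)+\sum_{i\neq j}e(i,j)\,\P_\B(l+1+j+D\geq k)\Big).
\]
After summation over $k\leq L$ as in \eqref{eq:tails}, this is at most $(1+\eta)\,m^y(4/3)^{l+1-n}Z_L$, by \eqref{eq:climb}. We now sum over $\gamma$ and $l$, and get
\[
Z_L^+\leq Z+(1+\eta)Z_L\Big(\sum_{i\neq j}m^j\Delta(i,j)\Big)\sum_{l\geq0}\tau(l)\sum_{n\leq l}m^n(4/3)^{l+1-n}.
\]
Since $m\geq4$, the last sum is at most $2m^l$. By \eqref{eq:chi}, \eqref{eq:defect bounded}, \eqref{eq:half}, \eqref{eq:constants} and Lemma~\ref{lem:gain},
\begin{equation}\label{eq:contraction bounded}
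Z_L^+\leq Z+\Big(\frac{77}{67}\cdot\frac5{18}\cdot2\cdot\frac43\,\delta Z+o(1)\Big)Z_L^+\leq Z+(0.86+o(1))\,Z_L^+ .
\end{equation}

\step{4}{conclusion}
Both $Z$ and $Z_L^+$ are finite. For $p'$ close to $p$, \eqref{eq:contraction regular} or \eqref{eq:contraction bounded} thus bounds $Z_L^+$ uniformly in $L$, and we let $L\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:convex}]
The two theorems correspond to the regular case and the bounded case of Section~\ref{sec:intermediate}. The last assertion of Lemma~\ref{lem:climb} and Theorem~\ref{thm:criterion} show that $p_c(X)>0$, so we may assume that $p=p_c(Y)$ is positive. Lemma~\ref{lem:loss} provides $p'>p$ such that $\E_\B[m^{D^+}]<\infty$. In $\B$ we have $u_n\leq\P(D^+\geq n)$, so the sequence $(m^nu_n)$ is bounded and $m\lambda_X(p')\leq1$. By Theorem~\ref{thm:criterion}, $p_c(X)\geq p'>p_c(Y)$.
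\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
For an integer $m$, the statement about the maximum is Theorem~\ref{thm:regular}. For $m\geq\sqrt{20}$ we have $\lceil m\rceil\leq m^2/4$, and it follows from Theorem~\ref{thm:convex} and the minimality of $X^{(m)}$ for the convex order. The upper bound on $p_c(X^{(m)})$ is Lemma~\ref{lem:alpha}, applied at the critical parameter. The lower bound follows from the last assertion of Lemma~\ref{lem:climb} with $N=\lceil m\rceil$.

It remains to treat the infimum. Let $Y_k$ have mean $m$ and values in $\{0,k\}$, so that $Y_k^*=k$. Fix $p>0$, and take $r<r'$ in the support of $J$. With probability $1-(1-p_rp_{r'})^{k-1}$, the root of some side tree of the site $n$ has open edges to both $n+r-1$ and $n+r'-1$. These events are independent as $n$ varies, so \ref{F1} gives $\lambda_{Y_k}(p)\to1$ as $k\to\infty$. By Theorem~\ref{thm:criterion}, $p_c(Y_k)\leq p$ for all large $k$.
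\end{proof}

\end{document}
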